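\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\title{Higher Minors and Topological Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\hX}{\widehat X}
\newcommand{\hZ}{\widehat Z}

\begin{document}
\maketitle

\begin{abstract}
Nevo proved that the vanishing of Van Kampen's obstruction passes from
a simplicial complex to its minors, and conjectured the same for
embeddability in the $m$-sphere. This is known for piecewise linear
embeddings. For topological embeddings and $m\geq5$ we prove the
conjecture, in every codimension, away from finitely many vertices. At
most one vertex per contraction has to be removed, and never a vertex
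near which the minor is a product with a line. Thus the conjecture
holds as stated for every minor which is locally such a product, for
example for every manifold. Moreover, for $m\geq4$ the suspension of
an arbitrary minor embeds in the $(m+1)$-sphere. Neither the number of
removed vertices nor the extra dimension can be reduced.
\end{abstract}

\section{Introduction}\label{secIntro}
Every minor of a planar graph is planar. Nevo \cite{Nevo} defined
minors of finite simplicial complexes with a view to a similar
principle in higher dimensions. A \emph{deletion} replaces a complex
by a subcomplex. An \emph{admissible contraction} identifies two
vertices which lie in no common missing face (minimal non-face) of
dimension at most that of the complex. One calls $H$ a \emph{minor} of
$K$, and writes $H<K$, if a sequence of these operations leads from
$K$ to $H$. The main theorem of \cite{Nevo} says that if $H<K$ and Van
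Kampen's obstruction to embedding $H$ in $S^m$ is nonzero, then so is
the obstruction for $K$. The corresponding geometric statement was
left open there.

\begin{conj}[\cite{Nevo}, Conjecture 1.3]\label{conjNevo}
Embeddability in $S^m$ passes from a complex to each of its minors.
\end{conj}

Melikhov \cite{Melikhov} proved this for piecewise linear (PL)
embeddings. The topological version follows when $\dim K\leq m-3$, by
Bryant's approximation theorem \cite{Bryant}. In general the two
notions of embeddability differ (see \cite{MTW}, Appendix C). The PL
argument shrinks the contracted edge inside the ambient sphere, and it
does not carry over, because the quotient of $S^m$ by a wild arc need
not be a manifold. Two classical results do apply to a minor $H$ of a
complex topologically embedded in $S^m$, $m\geq5$. The product of a
finite dimensional cell-like image of $S^m$ with $\R^2$ is
$S^m\times\R^2$ \cite{Edwards,Daverman}, so $H$ embeds in $S^{m+2}$.
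Closest to the present work, the theorem of Ancel and Cannon \cite{AC}
on cell-like embedding relations shows that $H$ embeds in $S^m$ if it
is a closed $(m-1)$-manifold.

From now on embeddings are topological. Call a point of a compact
polyhedron a \emph{corner} if it has no open neighborhood homeomorphic
to $N\times\R$, for any space $N$. A corner is a vertex of every
triangulation. We show that corners are the only obstacle to
Conjecture \ref{conjNevo}.

\begin{thm}\label{thmMain}
Let $m\geq5$, let $K$ embed in $S^m$, and let $H$ be obtained from $K$
by deletions and $t$ admissible contractions. Then there is a set $E$
of at most $t$ corners of $|H|$ such that $|H|\setminus E$ embeds in
$S^m$.
\end{thm}

\begin{cor}\label{corNoCorners}
For $m\geq5$, Conjecture \ref{conjNevo} holds for every minor without
corners. In particular it holds for minors which triangulate a
topological manifold, of any dimension and with or without boundary,
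or a product of a polyhedron with a circle. $\square$
\end{cor}

So for such a minor every reason for non-embeddability in $S^m$ is
inherited by $K$, whether or not Van Kampen's obstruction detects it.
For arbitrary minors one extra dimension suffices.

\begin{cor}\label{corSusp}
Let $m\geq4$. If $H<K$ and $K$ embeds in $S^m$, then the suspension of
$H$ embeds in $S^{m+1}$.
\end{cor}

These statements follow from a theorem about a much larger class of
quotients. A surjective map is \emph{acyclic} if each point inverse
has the integral \v Cech cohomology of a point.

\begin{thm}\label{thmAcyclic}
Let $m\geq5$ and let $f:K\to P$ be an acyclic map of compact
polyhedra. Let $E$ be the set of those corners of $P$ whose preimage
has more than one point. If $K$ embeds in $S^m$ then so does
$P\setminus E$.
\end{thm}

\textbf{Remarks}: (1) Theorem \ref{thmAcyclic} applies also to the
$h$-minors of \cite{Melikhov}, that is, to cell-like PL images of
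subpolyhedra. Their embeddability is treated there in codimension at
least three.

(2) Corollary \ref{corSusp} is close to the criteria of Cannon and
Daverman for the product of a decomposition space with $\R$ to be a
manifold (\cite{Cannon}; \cite{Daverman}, Section 26). The idea that a
line factor separates singular discs comes from that theory. The new
point in Theorem \ref{thmAcyclic} is to use a line factor of the
embedded polyhedron alone, which keeps the ambient dimension equal to
$m$. The surgery which makes this possible is a controlled relative of
Quillen's plus construction. For acyclic quotients of manifolds see
also \cite{DW}.

Section \ref{secBackground} collects the results on generalized
manifolds that we use. Section \ref{secProof} contains the proofs.
Section \ref{secVersus} shows that Theorem \ref{thmMain} and Corollary
\ref{corSusp} are sharp, and states the two cases of Conjecture
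\ref{conjNevo} which we could not decide.

\section{Topological background}\label{secBackground}
Coefficients are integral. Homology is singular, cohomology is \v Cech
cohomology, and $H^*_c$ has compact supports. ANRs are locally
compact, separable, metrizable and finite dimensional. If
$A\subseteq B$ and $C$ are compact ANRs, then so is every adjunction
space $B\cup_A C$ (\cite{Borsuk}, Chapter V). A proper map between
ANRs whose point inverses are contractible, or more generally
cell-like, is a homotopy equivalence over every open set, and maps of
compact polyhedra lift through it up to arbitrarily small error
\cite{Lacher}.

A \emph{generalized $n$-manifold} is an ANR with the local homology
groups of $\R^n$. If $O$ is an oriented one and $C\subseteq O$ is
closed, then
\begin{equation}\label{eqDuality}
H_i(O,O\setminus C)\cong H_c^{n-i}(C),
\end{equation}
naturally for open inclusions (\cite{Bredon}, Chapter V). A
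\emph{generalized $m$-sphere} is a compact generalized $m$-manifold
homotopy equivalent to $S^m$.

A space is $LC^1$ if small maps of $S^0$ and $S^1$ into it extend to
small maps of balls. It is \emph{cohomologically locally connected} if
each compact neighborhood of a point contains a smaller one such that
the restriction map on reduced cohomology is zero. By the universal
coefficient theorem this implies local connectedness in \v Cech
homology, so the local Hurewicz theorem gives the following.

\begin{thm}[\cite{Hurewicz,Newman50}]\label{thmANR}
A finite dimensional compact metric space which is $LC^1$ and
cohomologically locally connected is an ANR.
\end{thm}

A metric space has the \emph{disjoint discs property} if any two maps
of the $2$-disc into it can be approximated by maps with disjoint
images.

\begin{thm}[Quinn, Edwards]\label{thmQE}
Let $Y$ be a generalized $m$-sphere, $m\geq5$, in which some point has
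a Euclidean neighborhood. If an open set $U\subseteq Y$ has the
disjoint discs property, then $U$ embeds in $S^m$.
\end{thm}
$Proof$: By Quinn's resolution theorem \cite{Quinn}, a connected
generalized $m$-manifold with a Euclidean point is the image of an
$m$-manifold under a proper cell-like map. Let $g:M\to Y$ be such a
map. Then $M$ is a homotopy sphere, so $M\cong S^m$ \cite{Newman66}.
By Edwards' approximation theorem (\cite{Edwards,Daverman}; see
\cite{DH} for $m=5$), a proper cell-like map from an $m$-manifold onto
an ANR with the disjoint discs property is approximable by
homeomorphisms. Hence $U\cong g^{-1}(U)$. $\square$

\section{A proof of Theorem \ref{thmMain}}\label{secProof}
The contractions turn $S^m$ into a generalized sphere $X$ which
contains the minor $P$. We keep $P$ and change its complement. First
we enlarge the complement so that singular discs can slide along $P$
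and be separated. This raises its dimension but does not change its
homology near $P$. Then we return to dimension $m$ by surgery, without
losing the discs, and apply Theorem \ref{thmQE}.

Let $f:K\to P$ and $E$ be as in Theorem \ref{thmAcyclic}, with $K$ a
nonempty subspace of $S^m$.

\subsection{The quotient of the sphere}
Put $X=S^m\cup_fP$ and $Z=X\setminus P$. We regard
$Z=S^m\setminus K$ as an open subset of $\R^m$.

For $j=-1,0,1$ let $P_j$ be the set of points of $P$ which have no
open neighborhood of the form $N\times\R^{2j+3}$, and put $P_2=P$.
These sets are closed, increase with $j$, and are preserved by all
homeomorphisms of $P$. The set $P_{-1}$ consists of the corners, and
$P_0$ and $P_1$ lie in the $2$-skeleton and the $4$-skeleton of $P$
respectively.

\begin{lem}\label{lemX}
$X$ is a generalized $m$-sphere. Every map of a compact surface $D$
into $X\setminus E$ can be approximated by a map $x$ which misses
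$P_{-1}$ and satisfies $\dim x^{-1}(P_j)\leq j$ for $j=0,1,2$.
\end{lem}
$Proof$: $X$ is an ANR, and the quotient map $F:S^m\to X$ is acyclic.
By the Vietoris--Begle theorem $F$ is a homology equivalence over each
open set. Hence
$$H_i(X,X\setminus p)\cong H_i(S^m,S^m\setminus F^{-1}(p))\cong
H^{m-i}(F^{-1}(p)),$$
and $X$ is a generalized $m$-manifold. As point inverses are
connected, $F$ is onto on fundamental groups over each connected open
set. Thus $X$ is a simply connected homology sphere, and so a homotopy
sphere.

By (\ref{eqDuality}), $P_1$ is nowhere dense in $X$ and $P_0$
separates no connected open set. Fix triangulations of $D$ with mesh
tending to zero. By Baire's theorem and homotopy extension, a generic
map $x$ sends all their vertices off $P_1$ and all their edges off
$P_0$. Then $\dim x^{-1}(P_1)\leq1$ and $\dim x^{-1}(P_0)\leq0$.

Let $v\in P_{-1}\setminus E$, so that $F^{-1}(v)$ is a point. A small
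loop near $v$ in $X\setminus v$ lifts, up to a small homotopy missing
$v$, to a small punctured ball in $S^m$. So it bounds a small disc in
$X\setminus v$. Refilling in this way the triangles of a fine
triangulation whose images contain $v$, we see that missing $v$ is a
dense condition. It is also open. $\square$

\subsection{Sliding along the polyhedron}
For $j=0,1,2$, a \emph{chart of type $j$} is an open set
$O\subseteq P$ together with an open embedding into some
$N\times\R^{2j+1}$. Charts contain no corners. The open set
$P\setminus P_{j-1}$ is covered by finitely many charts of type $j$.
Indeed, triangulate it so finely that each open vertex star lies in
such a chart. In the barycentric subdivision the open stars of the
barycenters of the $i$-simplices are disjoint, and a disjoint union of
charts is a chart. Fix such covers for $j=0,1,2$, and list their
members as $O_1,\dots,O_r$, in nondecreasing order of type.

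For $O_l\subseteq N\times\R^k$ choose a continuous function
$\lambda:N\times\R^k\to[0,1]$ which is positive exactly on $O_l$ and
is $\frac12$-Lipschitz in the second variable, for the maximum norm.
It can be taken below any continuous $\lambda_0$ which is positive
exactly on $O_l$, by using
$\inf_{u'}(\lambda_0(y,u')+\frac12|u-u'|)$. For $t\in J_l=[-1,1]^k$ put
$$g^l_t(y,u)=(y,\,u+\lambda(y,u)t).$$
This is a homeomorphism of $O_l$. If $\lambda$ decays fast enough at
infinity in $O_l$, these maps extend by the identity to a continuous
family of homeomorphisms of $P$. Put
$$J=J_1\times\dots\times J_r=[-1,1]^n,\qquad
h_t=g^r_{t^r}\circ\dots\circ g^1_{t^1}\quad\mbox{for }
t=(t^1,\dots,t^r)\in J.$$
Let $\hX$ be obtained by attaching $X\times J$ to $P$ along the map
$P\times J\to P$, $(p,t)\mapsto h_t(p)$, and let
$\pi:X\times J\to\hX$ be the quotient map. As each $h_t$ is a
homeomorphism, the point inverses of $\pi$ are points and $n$-cubes.
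Thus $\hX$ is a simply connected compact ANR. As $h_0$ is the
identity, we may identify $X$ with $\pi(X\times0)$. Write
$$\hZ=\hX\setminus P=Z\times J\ \supseteq\ Z\times0=Z,$$
and fix a metric on $\hX$.

\begin{lem}\label{lemSeparate}
Any two maps $\beta_i:D_i\to\hX\setminus E$ $(i=1,2)$ of compact
surfaces can be approximated by maps whose images have no common point
in $P$.
\end{lem}
$Proof$: Approximate $\beta_i$ by $\pi\circ(x_i,t_i)$, where
$x_i:D_i\to X$ and $t_i:D_i\to\mathrm{int}\,J$. The $h_t$ fix the
corners, so $x_i$ misses $E$, and we may take $x_i$ as in Lemma
\ref{lemX}. We will perturb only $t_i$. Define maps
$\phi_i^l:x_i^{-1}(P)\to P$ by
$$\phi_i^0=x_i,\qquad
\phi_i^l(z)=g^l_{t_i^l(z)}\bigl(\phi_i^{l-1}(z)\bigr).$$
The $P_j$ are invariant, so $(\phi_i^l)^{-1}(P_j)=x_i^{-1}(P_j)$ for
all $l$ and $j$. Let $S_l=O_l\cap P_j$, where $j$ is the type of
$O_l$. We perturb $t_1^l$ and $t_2^l$, for $l=1,\dots,r$ in turn, so
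that the images of $\phi_1^l$ and $\phi_2^l$ have no common point in
$S_1\cup\dots\cup S_l$.

The set $B_i=(\phi_i^{l-1})^{-1}(S_l)=(\phi_i^l)^{-1}(S_l)$ is
$\sigma$-compact, of dimension at most $j$. On it the
$\R^{2j+1}$-coordinate of $\phi_i^l$ is $u_i+\lambda_it_i^l$, where the
continuous functions $u_i$ and $\lambda_i>0$ are already fixed. Two
maps of compacta of dimension at most $j$ into $\R^{2j+1}$ can be
approximated by maps with disjoint images. Hence, for given compact
subsets of $B_1$ and $B_2$, the pairs $(t_1^l,t_2^l)$ which give them
disjoint images form an open dense set. By Baire's theorem an
arbitrarily small perturbation removes all common points in $S_l$.
Outside $O_l$ the images of $\phi_i^l$ and $\phi_i^{l-1}$ agree.
Moreover $S_{l'}\cap O_l\subseteq S_l$ for $l'<l$, by the ordering of
the charts. This completes the inductive step.

The $S_l$ cover $P\setminus P_{-1}$, and $\phi_i^r$ misses $P_{-1}$.
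Since the image of $\pi\circ(x_i,t_i)$ meets $P$ exactly in the image
of $\phi_i^r$, we are done. $\square$

\begin{lem}\label{lemLocal}
Every open neighborhood $U$ in $\hX$ of a point $p\in P$ contains
another, $V$, such that
$H_*(V\cap\hZ,V\cap Z)\to H_*(U\cap\hZ,U\cap Z)$ is zero.
\end{lem}
$Proof$: As $X$ and $\hX$ are locally contractible, the assertion is
true for the pair $(\hX,X)$ in place of $(\hZ,Z)$. It is therefore
enough to show that
$H_*(U\cap\hZ,U\cap Z)\to H_*(U,U\cap X)$ is an isomorphism for every
open $U$. Put
$$O=\pi^{-1}(U)\cap(X\times\mathrm{int}\,J),\quad
C=O\cap(P\times J),\quad O_0=U\cap X,\quad C_0=U\cap P.$$
Removing $X\times\partial J$ from an open subset of $X\times J$ does
not change its homology. So $O\to U$ and $O\setminus C\to U\cap\hZ$ are
homology equivalences. By the exact sequences of a triad, it remains
to prove that
$H_*(O_0,O_0\setminus C_0)\to H_*(O,O\setminus C)$ is an isomorphism.

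Choose a positive continuous function $\epsilon$ on $O_0$ such that
$O'=\{(x,t):x\in O_0,\ |t|<\epsilon(x)\}$ lies in $O$. The pair
$(O',O'\setminus C)$ deformation retracts onto
$(O_0,O_0\setminus C_0)$. By (\ref{eqDuality}) in
$X\times\mathrm{int}\,J$, we have to show that $H_c^*(C')\to H_c^*(C)$
is an isomorphism, where $C'=C\cap O'$.

Consider the open neighborhoods of $C_0\times0$ in $C$ of the two forms
$$\{(p,t):p\in C_0,\ |t|<\eta(p)\}\quad\mbox{and}\quad
\{(p,t):h_t(p)\in C_0,\ |t|<\eta(h_t(p))\},$$
with $\eta:C_0\to(0,1]$ continuous. Each form gives a neighborhood
basis. An inclusion between two sets of the same form is, over $C_0$,
a fiberwise inclusion of concentric open cubes, so it induces an
isomorphism on $H^*_c$. Now $C'$ has the first form and $C$ the
second. Choose $C'''\subseteq C''\subseteq C'$, with $C''$ of the
second form and $C'''$ of the first. The inclusions $C''\subseteq C$
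and $C'''\subseteq C'$ induce isomorphisms. Hence so does
$C''\subseteq C'$, and then so does $C'\subseteq C$. $\square$

\subsection{Surgery on the complement}
A \emph{space over $\hZ$} is a locally compact separable metrizable
space $T$ with a proper map $c:T\to\hZ$. We compactify it to
$\overline T=T\cup P$, so that a sequence in $T$ converges to $p\in P$
exactly when its image under $c$ does. Formally, $\overline T$ is the
union of the graph of $c$ and $\{\infty\}\times P$ in
$(T\cup\{\infty\})\times\hX$. We use the following terms.
\begin{itemize}
\item A family of compact subsets of $T$ is \emph{null} if, for each
$\epsilon>0$, all but finitely many members are mapped by $c$ into
$\epsilon$-balls centered at points of $P$. Such a family is locally
finite. It stays null if each member is enlarged by the members of
another null family which meet it.
\item A map $g$ between spaces over $\hZ$ is \emph{controlled} if the
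distance from $c(g(x))$ to $c(x)$ tends to $0$ as $x\to\infty$. It
then extends continuously by the identity of $P$, and we use the same
letter for the extension. Controlled homotopies and homotopy
equivalences are defined accordingly.
\item A homomorphism $s$ of cellular chain groups is \emph{small} if
the sets $e\cup\mathrm{supp}\,s(e)$, for the closed cells $e$, form a
null family.
\end{itemize}
Triangulate $\hZ$ so that $Z$ is a subcomplex and the simplices form a
null family.

\begin{lem}\label{lemT}
There is a CW complex $T$ over $\hZ$, obtained from $Z\cup\hZ^{(2)}$
by attaching a null family of $2$-cells and $3$-cells, such that $c$
is the inclusion on $Z\cup\hZ^{(2)}$ and $C_*(T,Z)$ has a small chain
contraction.
\end{lem}
$Proof$: Let $C_*=C_*(\hZ,Z)$, an acyclic complex. By induction on
dimension we construct a contraction $s$ of $C_*$ and a null family of
finite connected subcomplexes
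$D_\sigma\supseteq\sigma\cup\mathrm{supp}\,s\sigma$. The relative cycle
$\sigma-s\partial\sigma$ lies in the connected union of $\sigma$ and
the complexes chosen for its faces, and these unions form a null
family. By Lemma \ref{lemLocal} and the compactness of $P$, the cycles
bound modulo $Z$ in a null family of larger finite subcomplexes. Let
$D_\sigma$ be the component containing $\sigma$, and let $s\sigma$ be
a bounding chain in it.

For each edge $a\not\subseteq Z$ attach a $2$-sphere $\omega a$ at a
vertex of $a$, and let $c$ be constant on it. Extend $\omega$
linearly, and put $\rho=\omega+s$ on $C_1$. The group of relative
$2$-chains is now $C_2\oplus\rho C_1$. For each triangle $b$ and each
vertex $v$ not in $Z$, attach $3$-cells $\tau b$ and $\tau v$ with
relative boundaries
$$\partial\tau b=b-\rho\partial b=\partial sb-\omega\partial b,\qquad
\partial\tau v=\rho sv=\partial s^3v+\omega sv.$$
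(The last equality holds because $s^2v$ is a cycle.) This can be done
with a null family of attaching maps. Indeed, each right hand side is
a sum of boundaries of tetrahedra and of spheres $\omega a$, carried
by a member of a null family of connected subcomplexes. We join these
spheres to a base point by edge paths in that subcomplex. After
composing with $c$, the attaching map contracts in the same
subcomplex. So $c$ extends over the $3$-cells, and they form a null
family.

Define $s'$ on $C_*(T,Z)$ by
$$s'v=sv,\qquad s'a=\rho a,\qquad s'b=\tau b,\qquad
s'\rho a=\tau\partial a,\qquad s'\tau=0.$$
It is small. The values of $\partial s'+s'\partial$ on
$v,\ a,\ b,\ \rho a,\ \tau b,\ \tau v$ are, respectively,
$$\partial sv,\quad \partial sa+s\partial a,\quad
(b-\rho\partial b)+\rho\partial b,\quad
\rho(s\partial a+\partial sa),\quad \tau b-\tau\partial\partial b,\quad
\tau\partial sv.$$
So $\partial s'+s'\partial$ is the identity. $\square$

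\begin{lem}\label{lemW}
There is an oriented $(m+1)$-manifold $W$ over $\hZ$, with
$\partial W=Z\sqcup Z'$, such that:

(a) The map $W\to\hZ$ is the composite of $c:T\to\hZ$ with a
controlled homotopy equivalence $q:W\to T$ relative to $Z$.

(b) Relative to $Z'$, the space $W$ is controlled homotopy equivalent
to a complex $T'$ obtained from $Z'$ by attaching a null family of
cells of dimension at least $3$. The complex $C_*(T',Z')$ has a small
chain contraction.
\end{lem}
$Proof$: Start with $W_{-1}=Z\times[0,1]$. For $i=0,1,2,3$ we attach
to the upper boundary one smooth $i$-handle for each $i$-cell of
$T\setminus Z$. Suppose that $W_{i-1}$ has been built, is
parallelizable, and is controlled homotopy equivalent to
$Z\cup T^{(i-1)}$ relative to $Z$.

Transfer the attaching maps of the $i$-cells to $W_{i-1}$. Seen from
its upper boundary, $W_{i-1}$ has a null family of handles of index at
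least $m+2-i>i$. So these maps can be pushed into that boundary by a
controlled homotopy. As $2(i-1)<m$, general position makes them
disjoint smooth embeddings. Their normal bundles are stably trivial,
of rank greater than the dimension of the base, hence trivial. For
$i\leq2$ choose the framings so that parallelizability is preserved,
as usual in framed surgery \cite{KM}. Attach the handles along
disjoint tubular neighborhoods, thin enough to form a null family.

The resulting manifold $W_i$ retracts onto the union of $W_{i-1}$ and
the cores. The standard equivalence between this union and
$Z\cup T^{(i)}$, its inverse, and the homotopies are built on each new
cell from that cell and the tracks of the homotopies of its attaching
map. They are therefore controlled. Taking $W=W_3$ gives (a).

Seen from $Z'$, the same handles have index at least $m-2\geq3$. Their
cores give $T'$. Up to signs, its chain complex is the transpose of
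$C_*(T,Z)$, and the transpose of a small contraction is a small
contraction. $\square$

\medskip
Put $Y=Z'\cup P$. Thus $\overline W$ contains both $X$ and $Y$, and
$c:\overline W\to\hX$ satisfies $c^{-1}(p)=\{p\}$ for $p\in P$. By
compactness, two points of $Y$ are close if their images in $\hX$ are
close to each other and to $P$.

\begin{lem}\label{lemLift}
Let $D$ be a compact polyhedron of dimension at most $2$, and $G$ a
subpolyhedron of dimension at most $1$. Let $\beta:D\to\hX$ and
$\gamma:G\to Y$ satisfy $c\gamma=\beta|_G$. Then $\gamma$ extends to a
map $\alpha:D\to Y$ with $\alpha(D)\cap P\subseteq\beta(D)$.

Moreover, for each $\epsilon>0$ there is $\delta>0$, independent of
$D,G,\beta,\gamma$, such that $c\alpha$ can be taken $\epsilon$-close
to $\beta$ whenever $\beta(D)$ lies within $\delta$ of $P$.
\end{lem}
$Proof$: We use two operations on maps into our compactified spaces.
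The first applies a fixed controlled map or homotopy, or cellular
approximation with respect to a null family of cells, on the open set
which is not mapped to $P$. It does nothing on the rest. The result is
continuous, and the displacement of a point tends to zero with its
distance from $P$, uniformly in the map. The second operation extends
such a homotopy from $G$ to $D$, by composing with a retraction
$D\times[0,1]\to(D\times0)\cup(G\times[0,1])$ which changes the
$D$-coordinate as little as we please. Neither operation adds points
of $P$ to the image.

Deform $q\gamma$ into $P\cup T^{(1)}=P\cup\hZ^{(1)}$. Project this
homotopy by $c$, and extend it to a deformation of $\beta$. Push the
resulting map, relative to $G$, into $P\cup\hZ^{(2)}$, which is a
subspace of $\overline T$. Compose with a controlled homotopy inverse
of $q$. This gives a map $D\to\overline W$ whose restriction to $G$ is
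joined to $\gamma$ by homotopies of the first kind. Extend these to
$D$, so that the restriction becomes $\gamma$. Finally, by Lemma
\ref{lemW}(b), push the map into $Y$ relative to $G$. A fixed number
of operations was used, so both assertions follow. $\square$

\begin{lem}\label{lemY}
$Y$ is a generalized $m$-sphere.
\end{lem}
$Proof$: $Y$ is a finite dimensional compactum, and $Y\setminus P$ is
an $m$-manifold. As $\hX$ is a simply connected ANR, Lemma
\ref{lemLift} shows that $Y$ is simply connected and $LC^1$.

Let $A$ be $X$ or $Y$. By Lemma \ref{lemW}, the groups
$H^*_c(\overline W\setminus A)$ are computed by the finitely supported
cellular cochains of $(T,Z)$ or of $(T',Z')$, respectively. The
transpose $s^*$ of the small contraction contracts this cochain
complex, so these groups vanish. Hence
$H^*(Y)\cong H^*(\overline W)\cong H^*(X)$.

The same argument works locally at a point $p\in P$. By smallness,
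every neighborhood $U$ of $p$ contains a neighborhood $V$ with two
properties: $s^*$ takes cochains supported in $V$ to cochains
supported in $U$, and the values of $s^*\phi$ in $V$ depend only on
the values of $\phi$ in $U$. As the cells form a null family,
neighborhoods of $p$ can be interleaved with subcomplexes, and also
with complements of subcomplexes. The controlled equivalences carry
the conclusion over to $W$. Thus, for $V$ small enough relative to
$U$, the maps
\begin{align*}
H^*_c(V\setminus A)&\to H^*_c(U\setminus A)&&
(U,V\mbox{ open neighborhoods of $p$ in }\overline W),\\
H^*_c(U\setminus A)&\to H^*_c(V\setminus A)&&
(U,V\mbox{ compact neighborhoods of $p$ in }\overline W)
\end{align*}
are zero. We combine this, for both choices of $A$, with the exact
sequence
$$\cdots\to H^i_c(U\setminus A)\to H^i_c(U)\to H^i_c(U\cap A)\to
H^{i+1}_c(U\setminus A)\to\cdots.$$

For compact $U$ it follows that the direct systems $H^*(U\cap Y)$ and
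$H^*(U\cap X)$ are isomorphic as ind-groups. Hence $Y$ is
cohomologically locally connected, and it is an ANR by Theorem
\ref{thmANR}.

For open $U$ it follows that the inverse systems $H^*_c(U\cap Y)$ and
$H^*_c(U\cap X)$ are isomorphic as pro-groups. By (\ref{eqDuality})
and the local contractibility of $X$, the second is pro-isomorphic to
$\Z$ in degree $m$ and to $0$ in other degrees. Now
$H_*(Y,Y\setminus p)$ is the direct limit of the Borel--Moore homology
groups of the sets $U\cap Y$, and these are obtained from
$H^*_c(U\cap Y)$ by the universal coefficient sequence \cite{Bredon}.
So $H_*(Y,Y\setminus p)$ is $\Z$ in degree $m$ and $0$ otherwise.

Thus $Y$ is a simply connected generalized $m$-manifold with the
cohomology of $S^m$. $\square$

\subsection{Conclusion}
$Proof\ of\ Theorem\ \ref{thmAcyclic}$: We show that $Y\setminus E$
has the disjoint discs property. Let $\alpha_1,\alpha_2$ be maps of
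the $2$-disc into it. Choose a compact subsurface $D_i$ of the disc
which is a neighborhood of $\alpha_i^{-1}(P)$, and such that
$c\alpha_i(D_i)$ is very close to $P$. Let $G_i$ be its frontier in
the disc.

By Lemma \ref{lemSeparate}, approximate the maps $c\alpha_i|_{D_i}$ by
maps $\beta_i$ whose images have no common point in $P$. The compact
set $c\alpha_i(G_i)$ misses $P$. So, if the approximation is close
enough, a small homotopy supported near $G_i$ and missing $P$ arranges
that $\beta_i=c\alpha_i$ on $G_i$. Use Lemma \ref{lemLift} to replace
$\alpha_i$ on $D_i$, keeping it fixed on $G_i$. The new maps are as
close to the $\alpha_i$ as we wish, and their images meet in a compact
subset of the $m$-manifold $Z'$. As $m\geq5$, general position removes
this intersection.

The space $Y$ has a Euclidean point: either $Z'\neq\emptyset$, or
$Y=P$ is a polyhedron. By Lemma \ref{lemY} and Theorem \ref{thmQE},
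$Y\setminus E$ embeds in $S^m$. It contains $P\setminus E$. $\square$

\medskip
$Proof\ of\ Theorem\ \ref{thmMain}\ and\ Corollary\ \ref{corSusp}$:
After inserting further deletions, we may assume that each contraction
is along an edge $uv$ satisfying the Link Condition
$\lk(u)\cap\lk(v)=\lk(uv)$ (\cite{Nevo}, Section 1; see also
\cite{Melikhov}). The point inverses of such a contraction are points
and segments parallel to $uv$, and only one vertex has more than one
preimage. Acyclicity is preserved by composition and by restriction to
the preimage of a subcomplex. So there are a subcomplex
$K_0\subseteq K$ and an acyclic simplicial map $f:K_0\to H$, under
which at most $t$ vertices of $H$ have more than one preimage. Since
corners are vertices, Theorem \ref{thmAcyclic} gives Theorem
\ref{thmMain}.

The suspension of $K_0$ embeds in $S^{m+1}$, and the suspension of $f$
is acyclic. The only possible corners of the suspension of $H$ are the
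two poles, and each has a single preimage. Theorem \ref{thmAcyclic},
in dimension $m+1\geq5$ and with $E=\emptyset$, gives Corollary
\ref{corSusp}. $\square$

\section{PL embeddings versus topological embeddings}\label{secVersus}
For PL embeddings no vertex has to be removed \cite{Melikhov}. For
topological embeddings the exception in Theorem \ref{thmMain} is
needed, even when the minor has codimension one.

\begin{ex}\label{exSharp}
For each $m\geq5$ there are a complex $B$ which embeds in $S^m$ and an
admissible contraction of $B$ onto a cone $v*\Sigma$, such that the
$(m-1)$-skeleton $H$ of $v*\Sigma$ does not embed in $S^m$.
\end{ex}
$Proof$: Remove an open ball from the Poincar\'e homology $3$-sphere,
and let $A$ be the product of the result with $[0,1]^{m-4}$. This is
an acyclic $(m-1)$-manifold. Its boundary $Q$ is a homology sphere,
and $\pi_1(Q)\to\pi_1(A)\neq1$ is onto. Triangulate $A$ with $Q$ as a
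full subcomplex, and let $\Sigma=A\cup_QA'$ be the double. It is a
homology sphere which retracts onto $A$, so $\pi_1(\Sigma)\neq1$. Put
$$B=(u*A)\cup(uv*Q)\cup(v*A').$$
Then $\lk(u)\cap\lk(v)=Q=\lk(uv)$, and contracting $uv$ gives
$v*\Sigma$.

Consider the double $B\cup_\Sigma B$. The link $A\cup(v*Q)$ of $u$ is
a simply connected homology manifold with the homology of $S^{m-1}$,
and the same holds for the link of $v$. The complex $B$ and the links
in $B$ of the faces of $\Sigma$ are contractible. Hence the double is
homotopy equivalent to the suspension of $\Sigma$, and its link at a
face $F\in\Sigma$ is homotopy equivalent to the suspension of
$\lk(F,\Sigma)$. So the double is a homotopy sphere and a polyhedral
homology $m$-manifold with simply connected vertex links. By the
theorem of Edwards and Cannon \cite{EdwardsICM,Cannon}, such a
polyhedron is a topological manifold when $m\geq5$. It is therefore
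$S^m$, and $B$ embeds in $S^m$.

Suppose that $|H|\subseteq S^m$. Let $n$ be the number of
$m$-simplices of $v*\Sigma$. As $H^{m-1}(H)\cong\Z^n$, the complement
of $|H|$ has $n+1$ components. Let $M$ be either $\Sigma$ or the
boundary of one of these $m$-simplices. Then $|H|\setminus|M|$ is
connected: it deformation retracts onto $v$ in the first case, and is
homotopy equivalent to $\Sigma$ minus a closed facet in the second. By
the Jordan--Brouwer theorem, one side of $M$ is therefore a component
$U_M$ of $S^m\setminus|H|$ with frontier $M$. This accounts for all
$n+1$ components.

Extend the identity of $|H|$ to a map
$g:S^m\setminus U_\Sigma\to v*\Sigma$ which sends each
$U_{\partial\sigma}$ into the interior of $\sigma$. The domain of $g$
is a neighborhood of $v$ in $S^m$, and $g^{-1}(v)=\{v\}$. Any edge
loop in $\Sigma$ can be pushed towards $v$ within $|H|\setminus v$,
until it lies in a small punctured ball of $S^m$ around $v$, where it
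contracts. Applying $g$, we find that the loop contracts in
$(v*\Sigma)\setminus v\simeq\Sigma$. This contradicts
$\pi_1(\Sigma)\neq1$. $\square$

\medskip
Thus for $m\geq5$ the least $k$ such that all minors of complexes
embeddable in $S^m$ embed in $S^k$ is exactly $m+1$. The bound $t$ in
Theorem \ref{thmMain} is attained as well. The disjoint union of $t$
copies of $B$ embeds in $S^m$, and $t$ contractions turn it into $t$
copies of $v*\Sigma$. Every neighborhood of an apex contains a copy of
$|H|$, so all $t$ apexes must be removed.

We have not decided the following two cases of Conjecture
\ref{conjNevo}.

\begin{prob}
Let $m\geq5$. If $K$ embeds in $S^m$, does every $(m-2)$-dimensional
minor of $K$, corners included, embed in $S^m$?
\end{prob}

\begin{prob}
If $K$ embeds in $S^4$, does every minor of $K$ embed in $S^4$? Does
it at least embed after its corners are removed?
\end{prob}
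For $m=4$ we obtain only Corollary \ref{corSusp}. The hypothesis
$m\geq5$ is essential to our use of Theorem \ref{thmQE}, and to the
embedding of the attaching spheres of the $3$-handles in Lemma
\ref{lemW}.

\end{document}
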